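\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{theore}{Theorem}
\renewcommand{\thetheore}{\Alph{theore}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\ds}{d_{\mathrm{sym}}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Axes of an outer automorphism and its inverse]{Axes of a free group outer automorphism and its inverse:\\ Separation and generic behavior}
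\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every rank $r\ge 3$, the axis bundles in Outer space of a fully irreducible outer automorphism and of its inverse can be arbitrarily far apart at all of their points. For a random outer automorphism, the Hausdorff distance between the two bundles tends to infinity in probability.
\end{abstract}

\keywords{Free group, Outer space, axis bundle, train track maps, random walk}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class and its inverse translate along the same Teichm\"uller geodesic. For a nongeometric fully irreducible $\vphi\in\out$, the role of this geodesic is played by the \emph{axis bundle} $\A_\vphi$ of Handel and Mosher \cite{HM11}. It is the union of the fold lines in Outer space that run from the repelling tree of $\vphi$ to its attracting tree. Folding cannot be reversed, so $\vphi^{-1}$ has a bundle of its own. The two bundles have the same limit points, and both are cocompact under $\la\vphi\ra$. They are therefore at finite Hausdorff distance.

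Some comparisons between $\vphi$ and $\vphi^{-1}$ are known to depend only on the rank. Handel and Mosher \cite{HM07} bounded the ratio of the logarithms of the two stretch factors in terms of $r$. By Bestvina and Feighn \cite{BF14}, the images of the two bundles in the free factor graph are uniformly close. In Outer space itself, the known bounds depend on $\vphi$. This is so for the contraction theorem of Algom-Kfir \cite{AK11}, and for the theorem of Francaviglia, Martino and Syrigos \cite{FMS} that the minimally displaced set of $\vphi$ stays near that of $\vphi^{-1}$. The fellow traveling theorem of Dowdall and Taylor \cite{DT18} has constants that depend on the rate of progress in the free factor graph.

This leaves two questions, both of which have been open as far as we know. Is the Hausdorff distance between $\A_\vphi$ and $\A_{\vphi^{-1}}$ bounded in terms of $r$? If not, do the two bundles at least come uniformly close somewhere? In this paper we answer both in the negative.

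\subsection{Main results}
Distances are measured in the symmetrized Lipschitz metric $\ds$. We write $\dist$ for the infimal distance between two sets, $\dH$ for their Hausdorff distance, and $\lambda(\vphi)$ for the stretch factor of $\vphi$.

\begin{theor}\label{T:A}
For each $r\ge3$ there are a constant $C$ and nongeometric fully irreducibles $\vphi_N\in\out$, with $\lambda(\vphi_N)\to\infty$, such that
\[
\dist\big(\A_{\vphi_N},\A_{\vphi_N^{-1}}\big)\ \ge\ \tfrac13\log\lambda(\vphi_N)-C .
\]
\end{theor}

Thus no train track for a positive power of $\vphi_N$ is near any train track for a negative power. The examples are explicit. For $r\ge4$ they have a \emph{lone axis}, meaning that $\A_{\vphi_N}$ is a single line, and $\frac13$ can be replaced by $r-3$. The first question also has a negative answer generically:

\begin{theor}\label{T:B}
Let $r\ge3$, and let $(w_n)$ be the random walk on $\out$ determined by a finitely supported probability distribution whose support generates $\out$ as a semigroup. For every $D$, with probability tending to $1$, the element $w_n$ is a nongeometric fully irreducible with $\dH(\A_{w_n},\A_{w_n^{-1}})>D$.
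\end{theor}

As a complement, we show that there is no uniform bound on the width of a single bundle.

\begin{theor}\label{T:C}
For each $r\ge3$ and each $D$, some nongeometric fully irreducible element of $\out$ has two periodic fold lines at Hausdorff distance greater than $D$.
\end{theor}

\subsection{Key ingredients}
The proofs use a function on Outer space that we call the \emph{defect}. It is a numerical version of Handel and Mosher's weak train track condition, and it bounds the distance to $\A_{\vphi^{-1}}$ from below without requiring a description of that bundle. To show that the defect is large on all of $\A_\vphi$, we need control of every fold line of $\vphi$. For $r\ge4$ this comes from the lone axis criterion of Mosher and Pfaff \cite{MP16}, applied to train track maps with one illegal turn, like those of Pfaff \cite{Pf15} and Kapovich and Pfaff \cite{KP15}. In rank $3$ those examples answer only the first question. There we use a second family, with two illegal turns, and control its bundle by a direct folding argument. Theorem~\ref{T:B} combines a continuity property of the defect with results of Kapovich, Maher, Pfaff and Taylor \cite{KMPT} on the way random axes approximate a given lone axis.

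\subsection{Further questions}
Our proof of Theorem~\ref{T:B} gives no rate of divergence, and it would be interesting to know whether the rate is logarithmic in $n$. We also do not know whether the two bundles of a random element typically intersect.

\section{Outer space, axis bundles, and currents}

Throughout, $r\ge3$. We refer to \cite{BH92,FM11,HM11} for background.

\subsection{Outer space}
For a marked metric graph or an $F_r$-tree $\G$, let $\ell_\G(w)$ be the translation length of $w\in F_r$. The right action of $\out$ is given by $\ell_{\G\vphi}(w)=\ell_\G(\vphi(w))$. Outer space $\cv$ consists of the marked graphs of volume one. Its Lipschitz metric is $d(\G,\G')=\log\sup_{w\neq1}\ell_{\G'}(w)/\ell_\G(w)$, and $\ds(\G,\G')=d(\G,\G')+d(\G',\G)$. The resulting formula for $\ds$ is unchanged by rescaling either graph, so we often use graphs of other volumes to represent points of $\cv$. An \emph{edge isometry} is a map that is locally isometric on each edge.

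\subsection{Train tracks and axis bundles}
Let $g$ be a graph map, with induced map $Dg$ on directions. A path $ee'$ takes the turn $\{e^{-1},e'\}$. A turn is \emph{illegal} if a power of $Dg$ identifies its two directions. The resulting classes of directions are the \emph{gates}. A turn is \emph{taken} if it occurs in an iterated image of an edge. The \emph{Whitehead graph} at a vertex has the directions as vertices and the taken turns as edges. The \emph{stable Whitehead graph} is its subgraph spanned by the periodic directions.

We give the domain of an irreducible train track map its Perron--Frobenius metric, in which every edge is stretched by the same factor. We call the resulting point of $\cv$ a \emph{train track}. Write $T_+(\vphi)$ for the attracting tree of a fully irreducible $\vphi$, and put $T_-(\vphi)=T_+(\vphi^{-1})$.

\begin{thm}[{\cite[Theorem 1.1]{HM11}}]\label{t:HM}
For a nongeometric fully irreducible $\vphi$, each of the following describes $\A_\vphi$.
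\begin{enumerate}
\item The union of the fold lines from $T_-(\vphi)$ to $T_+(\vphi)$.
\item The closure of the set of train tracks for positive powers of $\vphi$.
\item The set of those $\G$ that admit, after rescaling, an equivariant edge isometry $\wt\G\to T_+(\vphi)$ which is isometric on every leaf of the attracting lamination.
\end{enumerate}
\end{thm}

Let $g\colon R\to R$ be a train track representative of $\vphi$, and let $\lambda=\lambda(\vphi)$. Put $R_m=\lambda^mR\vphi^{-m}$. Then $g$ gives marking-preserving edge isometries $R_{m+1}\to R_m$, and the direct limit of the universal covers is $T_+(\vphi)$. Factoring $g$ into folds gives a \emph{periodic fold line} $\gamma\subset\A_\vphi$. We parametrize it so that $d(\gamma(s),\gamma(t))=t-s$ for $s\le t$, and then $\gamma(t+\log\lambda)=\gamma(t)\vphi$. Up to rescaling and a power of $\vphi$, each point $\G$ of $\gamma$ lies between $R_1$ and $R_0=R$. Such a point satisfies
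\begin{equation}\label{e:sandwich}
\ell_R(w)\le\ell_\G(w)\le\lambda\,\ell_R(\vphi^{-1}(w))\quad\text{for all } w,\qquad \operatorname{vol}\G\ge\operatorname{vol}R .
\end{equation}

The next statement combines Pfaff's full irreducibility criterion \cite{Pf15} with \cite[Theorem 4.7]{MP16}.

\begin{thm}\label{t:lone}
Let $g$ be a train track map on the $r$-petaled rose representing $\vphi$. Suppose that $g$ has a primitive transition matrix, a connected Whitehead graph, and no periodic Nielsen paths. Then $\vphi$ is fully irreducible and ageometric, and in particular nongeometric. If moreover the stable Whitehead graph has $2r-1$ vertices, is connected, and has no cut vertex, then $\A_\vphi$ is a single fold line.
\end{thm}

We also use a standard homological criterion; compare \cite{GS91,BH92}.

\begin{lem}\label{l:pisot}
If $r-1$ eigenvalues of $\vphi$ on $H_1(F_r)$, counted with multiplicity, lie in the open unit disc, then $\vphi$ is fully irreducible and nongeometric.
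\end{lem}

\begin{proof}
The hypothesis passes to positive powers. A monic integer factor of the characteristic polynomial has constant term $\pm1$, so it must vanish at the one large eigenvalue. The polynomial is thus irreducible, and no power of $\vphi$ preserves a proper nontrivial free factor up to conjugacy.

A geometric fully irreducible is induced by a homeomorphism of a surface with one boundary component. If the surface is orientable, the moduli of the eigenvalues are symmetric under inversion, which is impossible since $r\ge3$. If it is not, the boundary gives an eigenvalue $\pm1$.
\end{proof}

\subsection{Currents}
Projective geodesic currents on $F_r$ form a compact space, and weighted conjugacy classes are dense among currents. Translation length extends to a continuous pairing $\la T,\eta\ra$ between trees in the closure of unprojectivized Outer space and currents, with $\la T\vphi,\eta\ra=\la T,\vphi\eta\ra$ \cite{KL09}.

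Let $\vphi$ be a nongeometric fully irreducible. There is a current $\eta_+(\vphi)$, stretched by $\vphi$ by the factor $\lambda(\vphi)$, such that $\vphi^n(w)\to\eta_+(\vphi)$ projectively for every $w\ne1$ \cite{Ma95,Uy14}. Put $\eta_-(\vphi)=\eta_+(\vphi^{-1})$. In our conventions, \cite[Theorem 1.3]{KL10} says that for nonzero $\eta$ and $T$,
\begin{equation}\label{e:KL}
\la T_\pm(\vphi),\eta\ra=0\iff[\eta]=[\eta_\mp(\vphi)],\qquad
\la T,\eta_\pm(\vphi)\ra=0\iff[T]=[T_\mp(\vphi)].
\end{equation}

\section{The defect of a marked graph}

\begin{df}
Let $\theta$ be a nongeometric fully irreducible. The \emph{defect} of $\G$ at $w\ne1$ is
\[
\delta_\theta(\G,w)=\lim_{n\to\infty}\log\frac{\ell_\G(\theta^n(w))}{\lambda(\theta)^n\,\ell_\G(w)} .
\]
\end{df}

The defect is unchanged by rescaling $\G$. To see that the limit exists, put $T=T_+(\theta)$ and $\eta=\eta_+(\theta)$. Then $\ell_T(\theta^n(w))=\lambda(\theta)^n\ell_T(w)$, and $\theta^n(w)\to\eta$ projectively. By \eqref{e:KL}, both $\ell_T(w)$ and $\la T,\eta\ra$ are positive. Hence
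\begin{equation}\label{e:formula}
\delta_\theta(\G,w)=\log\frac{\ell_T(w)\,\la\G,\eta\ra}{\ell_\G(w)\,\la T,\eta\ra}.
\end{equation}

\begin{prop}\label{p:defect}
For all $\G\in\cv$ and $w\neq1$ we have $\dist(\G,\A_\theta)\ge\delta_\theta(\G,w)$. In particular, the defect is nonpositive on $\A_\theta$.
\end{prop}

\begin{proof}
A ratio of two lengths changes by a factor of at most $e^{\ds(\G,\G')}$ on passing from $\G$ to $\G'$. So $\delta_\theta(\cdot,w)$ is $1$-Lipschitz for $\ds$. If $\G'$ is a train track for $\theta^m$, then $\ell_{\G'}(\theta^m(u))\le\lambda(\theta)^m\ell_{\G'}(u)$ for all $u$, and so $\delta_\theta(\G',w)\le0$. Now apply Theorem~\ref{t:HM}(2).
\end{proof}

\begin{rk}
The same proof applies to the set of points minimally displaced by $\theta$. The examples below therefore also show that the bound in \cite{FMS} cannot be chosen independently of the automorphism.
\end{rk}

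\section{Examples with a lone axis}\label{s:lone}

Let $x_1,\dots,x_r$ be a basis of $F_r$. Fix a positive word $s$ in $x_2,\dots,x_r$ that contains every $x_ix_j$ with $i,j\ge2$ as a subword. For $N\ge1$ put $v=x_2x_2\,s\,x_r^N$, and define $\vphi=\vphi_N$ by
\[
\vphi(x_i)=x_{i+1}^{-1}\quad(i<r),\qquad \vphi(x_r)=v\,x_1^{-1}.
\]
Let $\bar v$ be obtained from $v$ by replacing each $x_j$ with $x_{j-1}^{-1}$. Then $\vphi$ is an automorphism, with
\[
\vphi^{-1}(x_{i+1})=x_i^{-1}\quad(i<r),\qquad \vphi^{-1}(x_1)=x_r^{-1}\,\bar v .
\]
Let $g\colon R\to R$ be the map of the rose given by the formulas for $\vphi$.

\begin{prop}\label{p:lone}
The map $g$ is a train track map, and $\vphi$ is an ageometric fully irreducible with a lone axis.
\end{prop}

\begin{proof}
The image of $Dg$ omits $x_1^{-1}$, and $Dg$ permutes the other $2r-1$ directions. Also $Dg(x_1^{-1})=Dg(x_r)=x_2$. So the only illegal turn is $\{x_1^{-1},x_r\}$. The turns in $g(x_r)$ are $\{x_r^{-1},x_1^{-1}\}$ and the turns $\{x_i^{-1},x_j\}$ with $i,j\ge2$. Hence $g$ is a train track map, and $\{x_r^{-1},x_1^{-1}\}$ is the only taken turn containing $x_1^{-1}$. The transition matrix is primitive because $g(x_r)$ crosses every edge.

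The stable Whitehead graph contains the complete bipartite graph on $\{x_i^{-1}\}_{i\ge2}$ and $\{x_j\}_{j\ge2}$. Its remaining vertex $x_1=Dg(x_r^{-1})$ has at least two neighbors, since $x_r^{-1}$ does. So it is connected and has no cut vertex. The Whitehead graph is connected as well.

By Theorem~\ref{t:lone}, it remains to exclude periodic Nielsen paths. If there is one, some power $g^p$ has an indivisible Nielsen path. By \cite[Lemma 3.4]{BH92} it has the form $A^{-1}B$, where $A$ and $B$ are legal, $A$ starts along $x_1^{-1}$, and $B$ starts along $x_r$. The path $g^p(A)$ ends with $A$. Iterating a short terminal segment of $A$ therefore shows that every turn of $A$ is taken.

Let $C$ be the maximal common initial segment of $g(A)$ and $g(B)$. The tightened image of $A^{-1}B$ is again a periodic Nielsen path, so it is not legal. Thus after $C$ one of $g(A),g(B)$ continues along $x_1^{-1}$, and the other along $x_r$. In images of edges, the letter $x_1^{-1}$ occurs only at the end of $g(x_r)=vx_1^{-1}$. It can first occur in $g(B)$ only in position $|v|+1$. It cannot occur that early in $g(A)$, which starts with $g(x_1^{-1})=x_2$. It follows that $C=v$, and that $g(A)$ starts along $vx_r$.

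The second letter of $v$ is $x_2$, so the second edge of $A$ is $x_1^{-1}$ or $x_r$. In the first case $A$ contains the turn $\{x_1,x_1^{-1}\}$, which is not taken. In the second case $x_2v=vx_r$, which is false.
\end{proof}

Put $\lambda=\lambda(\vphi)$ and $\mu=\lambda(\vphi^{-1})$. We scale the metric on $R$ so that $\ell_R(x_i)=\lambda^{i-1}$. Let $n_j$ be the number of occurrences of $x_j$ in $v$. Then $n_r\ge N$, while $n_2,\dots,n_{r-1}$ do not depend on $N$. Since $\lambda^r=1+\sum_j n_j\lambda^{j-1}$, we have $\lambda\ge N$.

\begin{prop}\label{p:estimate}
For all sufficiently large $N$,
\begin{align*}
\delta_{\vphi^{-1}}(R,x_1)&\ge(r-2)\log(\lambda\mu)-\log 2r,\\
\dist(\A_\vphi,\A_{\vphi^{-1}})&\ge(r-3)\log(\lambda\mu)-\log 2r .
\end{align*}
\end{prop}

\begin{proof}
The automorphism $\vphi^{-1}$ takes positive words to negative words. So no cancellation occurs when it is iterated on a letter, and it is a train track map on the rose. Let $M(i,j)$ be the number of occurrences of $x_j^{\pm1}$ in $\vphi^{-1}(x_i)$. The Perron--Frobenius length of $x_i$ is proportional to $\mu^{-i}$, so the matrix $P(i,j)=M(i,j)\mu^{i-j-1}$ is stochastic. Its Markov chain moves from $i>1$ to $i-1$, and from $1$ to $j$ with probability
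\[
p_j=n_{j+1}\mu^{-j}\quad(j<r),\qquad p_r=\mu^{-r}.
\]
From $p_{r-1}\le1$ we get $\mu^{r-1}\ge N$. As $N\to\infty$, the other $p_j$ therefore tend to $0$, and $p_{r-1}\to1$. The chain is irreducible and aperiodic. The stationary probability of the state $r-1$ is $(p_{r-1}+p_r)/\sum_j jp_j$, which is at least $1/(2r)$ for large $N$. Counting only the letters $x_{r-1}^{\pm1}$, we obtain
\begin{equation}\label{e:growth}
\lim_{n\to\infty}\mu^{-n}\ell_R(\vphi^{-n}(x_i))\ \ge\ \lambda^{r-2}\mu^{r-1-i}\lim_{n\to\infty}P^n(i,r-1)\ \ge\ \frac{\lambda^{r-2}\mu^{r-1-i}}{2r}.
\end{equation}
The case $i=1$ gives the first inequality.

By Proposition~\ref{p:lone}, $\A_\vphi$ is the periodic fold line of $g$. Since $\A_{\vphi^{-1}}$ is $\vphi$-invariant, it suffices to consider points $\G$ satisfying \eqref{e:sandwich}. For these, $\ell_\G\ge\ell_R$ and $\ell_\G(x_2)\le\lambda\ell_R(x_1)=\lambda$. The case $i=2$ of \eqref{e:growth} gives $\delta_{\vphi^{-1}}(\G,x_2)\ge(r-3)\log(\lambda\mu)-\log2r$. Now apply Proposition~\ref{p:defect}.
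\end{proof}

\section{Examples in rank three}\label{s:three}

The second inequality of Proposition~\ref{p:estimate} says nothing when $r=3$. In this section $F_3=\la a,b,c\ra$, and $\vphi=\vphi_N$ is the automorphism
\[
\vphi(a)=b,\qquad\vphi(b)=c,\qquad\vphi(c)=U\,a\,V,\qquad\text{where}\quad U=b^2c^Nb,\quad V=b^{-1}c^{-N-7}b^2 .
\]
Its characteristic polynomial on homology is $t^3+7t^2-4t-1$, which has two roots in the open unit disc by Rouch\'e's theorem. By Lemma~\ref{l:pisot}, $\vphi$ is fully irreducible and nongeometric.

On the rose $R$ the gates are $\{a,c\}$, $\{a^{-1},c^{-1}\}$, $\{b\}$ and $\{b^{-1}\}$. The word $\vphi(c)$ is legal, so $\vphi$ is a train track map. The edges $a,b,c$ have lengths $1,\lambda,\lambda^2$, where $\lambda^3=1+6\lambda+(2N+7)\lambda^2$. Thus $\lambda\sim2N$. The periodic directions are $b^{\pm1}$ and $c^{\pm1}$. The turns of $U$ give a $4$-cycle $b,b^{-1},c,c^{-1}$ in the stable Whitehead graph.

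We identify $\wt R_m$ with the Cayley tree of the basis $\vphi^m(a),\vphi^m(b),\vphi^m(c)$, with base vertex $o$. Let $f_m\colon\wt R_m\to T=T_+(\vphi)$ be the map to the direct limit. Write $|w|_c$ for the number of letters $c^{\pm1}$ in the cyclically reduced form of $w$.

\subsection{Controlling the axis bundle}
Fix $\G\in\A_\vphi$, rescaled so that there is a map $f\colon\wt\G\to T$ as in Theorem~\ref{t:HM}(3). The following lemma is a version of a result in \cite[Chapter 5]{HM11}. We prove the case that we need.

\begin{lem}\label{l:map}
For large $m$ there is an equivariant edge isometry $h\colon\wt R_m\to\wt\G$ with $f\circ h=f_m$.
\end{lem}

\begin{proof}
Each periodic direction $d$ determines an end $\xi_d=\lim\vphi^{2n}(d)$. The rays from $o$ to these four ends map isometrically to four rays in $T$ that meet only at $f_0(o)$. If $\{d,d'\}$ is a taken turn of periodic directions, then $(\xi_d,\xi_{d'})$ is a leaf. Its realization in $\wt\G$ maps isometrically onto the union of the two corresponding rays, so it has a unique point over $f_0(o)$.

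For the four leaves given by the $4$-cycle, these points coincide. Otherwise two consecutive leaves, with common end $\xi_d$, diverge in $\wt\G$ before reaching these points. A short segment of one of them, lying over the open ray toward $\xi_d$, is then not on the other. The four leaves form an ideal quadrilateral in a tree, so this segment lies on one of the two remaining leaves. But their images miss that open ray, a contradiction. Call the common point $o'$. Every leaf $(\xi_d,\xi_{d'})$ passes through $o'$.

Let $x\in\{a,b,c\}$, and choose a leaf that crosses $[o,xo]$. For large even $m$, its image under $\vphi^m$ contains $[o,\vphi^m(x)o]$. On a long segment around $o$ this image agrees with a leaf $(\xi_d,\xi_{d'})$, and on a long segment around $\vphi^m(x)o$ it agrees with a translate of such a leaf. Since $\wt R$ and $\wt\G$ are equivariantly quasi-isometric trees, for large $m$ its realization in $\wt\G$ passes through $o'$ and $\vphi^m(x)o'$. So $f$ is isometric on $[o',\vphi^m(x)o']$. The assignment $o\mapsto o'$ now extends to $h$.
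\end{proof}

\begin{prop}\label{p:narrow}
After translating by a power of $\vphi$ and rescaling, every $\G\in\A_\vphi$ satisfies
\[
\ell_\G(b)\le\lambda\qquad\text{and}\qquad\ell_\G(w)\ge(\lambda^2-1)\,|w|_c\quad\text{for all } w .
\]
\end{prop}

\begin{proof}
There is a least $m$ for which a map $h$ as in Lemma~\ref{l:map} exists, because $\operatorname{vol}\G\le\operatorname{vol}R_m$ for each such $m$. After translating and rescaling, we may assume that $m=1$. The edges of $R_1$ are $b$, $c$ and $UaV$, so $\ell_\G(b)\le\lambda$.

Suppose that $Z$ is a marked graph such that $f_1$ factors through edge isometries $\wt R_1\to\wt Z\to T$. Call a turn of $Z$ illegal if it is folded in $T$. Successively fold the turns of $\wt R_1$ that are folded both in $\wt\G$ and in $\wt Z$. Finitely many equivariant folds suffice, since after subdivision the map to $\wt\G\times\wt Z$ is simplicial onto its image. If the resulting tree maps to $\wt\G$ without folding, it is $\wt\G$. Otherwise it has a turn that is folded in $\wt\G$ but not in $\wt Z$. So one of the following holds:
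\begin{enumerate}
\item[(i)] there is an equivariant $1$-Lipschitz map $\wt\G\to\wt Z$;
\item[(ii)] there are directions in $\wt R_1$, based at points $z,z'$ with $h(z)=h(z')$, whose images form an illegal turn in $\wt Z$.
\end{enumerate}
We will choose $Z$ so that (ii) fails and $\ell_Z(w)\ge(\lambda^2-1)|w|_c$. This will prove the proposition.

Let $H=\la b,c\ra$. Let $\tau$ be the subtree through $o$ spanned by the $b$-edges and $c$-edges, which we view in both $\wt R_1$ and $\wt R_0$. It embeds in $T$, and hence in $\wt\G$. The preimage $\hat\tau\subset\wt R_1$ of $\tau\subset\wt R_0$ consists of $\tau$ and two $H$-orbits of arcs attached to it. These are the translates of the parts $U$ and $V$ of the edge $UaV$, and we call them \emph{hairs}. The free endpoint, or \emph{tip}, of a hair is an endpoint of a middle segment $a$. The only direction of $\hat\tau$ at a tip lies over $b^{-1}$.

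The \emph{height} of $z\in\hat\tau$ is the distance from $h(z)$ to $h(\tau)$. Under $h$, each hair follows $h(\tau)$ for a while and then leaves it for good. Let $\alpha$ and $\beta$ be the heights of the tips of the $U$-hairs and the $V$-hairs respectively. If $\alpha=\beta=0$, then $h$ folds all hairs onto $\tau$ and so factors through $\wt R_0$. This contradicts the choice of $m$. Three cases remain.

\smallskip\noindent{\bf Case 1: $\alpha=\beta>0$.}
Take $Z=R_0$, whose illegal turns are $\{a,c\}$ and $\{a^{-1},c^{-1}\}$. Suppose that (ii) holds, and translate so that the turn is at $o$. The direction $a^{\pm1}$ has a unique preimage, based at a tip $z$. The direction $c^{\pm1}$ comes from a direction of $\hat\tau$ at $z'$. The point $z'$ has height $\alpha$, so it too is a tip. But $\hat\tau$ has no direction over $c^{\pm1}$ at a tip. So (ii) fails.

\smallskip\noindent{\bf Case 2: $\beta>\alpha$.}
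Choose $0<\veps<\min\{1,\beta-\alpha\}$. Perform all the folds of $R_1\to R_0$, except that the last segment of length $\veps$ of the $V$-hair is left unfolded. Call this segment $\sigma$. It is attached at a point $W$ in the interior of the edge $b$. Next, fold the initial unit segment of $c$ onto $a$, and let $Z$ be the result. The last fold is compatible with the map to $T$, because the image of $c$ in $R_{-1}$ begins with $aa$. (It also ends with $aa$.)

At the original vertex of $Z$ the directions are $a,b,b^{-1},c^{-1}$, and they lie in distinct gates. At the terminal point of $a$ there are three directions: back along $a$, along $\sigma$, and along the remainder of $c$. In $T$ they agree with $a^{-1}$, $b^{-1}$ and $a$, so they too lie in distinct gates. Hence the only illegal turn is at $W$, between $\sigma$ and the forward direction of $b$.

Suppose that (ii) holds. The direction along $\sigma$ has a unique preimage. It is based at a point $z$ on a $V$-hair, of height $\beta-\veps>\alpha$, and we may assume that $z\in\hat\tau$. The other direction at $z$ maps to the backward direction of $b$. So $z'\in\hat\tau$ is distinct from $z$. It has the same height as $z$, and hence lies on a $V$-hair. Each hair embeds in $\wt\G$, so this is a different $V$-hair. But $H$ acts freely on $\wt\G$, so distinct $V$-hairs leave $h(\tau)$ at distinct points, and are disjoint from then on. So (ii) fails.

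\smallskip\noindent{\bf Case 3: $\alpha>\beta$.}
Leave the last segment of length $\veps<\min\{1,\alpha-\beta\}$ of the $U$-hair unfolded, and fold the terminal unit segment of $c$ onto $a$. The argument of Case~2 applies with the two ends of $a$ and of $c$ interchanged.

\smallskip
In each case, what remains of $c$ is an edge of $Z$ of length at least $\lambda^2-1$ whose complement carries $\la a,b\ra$. The loop representing $w$ crosses this edge $|w|_c$ times, as required.
\end{proof}

\subsection{The inverse}
Put $\mu=\lambda(\vphi^{-1})$. We write $\asymp$ for equality up to positive factors bounded independently of $N$.

\begin{lem}\label{l:inverse}
As $N\to\infty$ we have $\mu^3\asymp N$ and $\lim_{n\to\infty}\mu^{-n}|\vphi^{-n}(b)|_c\asymp\mu^{-2}$.
\end{lem}

\begin{proof}
The outer class $\vphi^{-1}$ is represented by $w\mapsto a\,\vphi^{-1}(w)\,a^{-1}$, that is, by
\[
a\mapsto b^{-N}a^{-2}c\,a^{-2}b^{N+7},\qquad b\mapsto a,\qquad c\mapsto aba^{-1}.
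\]
Take a graph with a loop $c$ at a vertex $P$, two edges $s,t$ leaving $P$, and loops $p,q$ at their respective terminal vertices. Mark it by $a=sps^{-1}$ and $b=tqt^{-1}$. Writing $a^j$ for the path $sp^js^{-1}$, the automorphism is represented by
\[
s\mapsto t\,q^{-N},\qquad p\mapsto t^{-1}a^{-2}c\,a^{-2}\,t\,q^{7},\qquad t\mapsto s,\qquad q\mapsto p,\qquad c\mapsto a\,tqt^{-1}a^{-1}.
\]
The gates at $P$ are $\{s\}$ and $\{t,c,c^{-1}\}$. The six directions at the other two vertices are permuted. Every turn at $P$ in the image of an edge contains $s$, so this is a train track map. Its transition matrix is primitive.

Let $L$ be the Perron--Frobenius length, with $L(p)=1$. Then $L(q)=1/\mu$, $L(t)=L(s)/\mu$ and $L(s)=N/(\mu^2-1)$. The remaining equations are
\[
\mu L(c)=4L(s)+2+2L(t)+L(q),\qquad \mu=4L(s)+4+2L(t)+L(c)+7L(q).
\]
They give $\mu\ge4N/(\mu^2-1)$, so $\mu\to\infty$. It follows that $\mu\sim4L(s)$, that $\mu^3\sim4N$, and that $L(c)=O(1)$.

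Let $\omega$ be the Perron--Frobenius frequency vector, with $\omega(p)=1$. Counting occurrences of edges gives
\[
\omega(c)=1/\mu,\qquad \omega(q)=\mu-4-2/\mu,\qquad (\mu-1)\big(\omega(s)+\omega(t)\big)=6+6/\mu .
\]
Hence $\sum_e\omega(e)L(e)\asymp1$. The conjugacy class of $b$ is represented by the legal loop $q$. So the limit in question equals $L(q)\,\omega(c)/\sum_e\omega(e)L(e)\asymp\mu^{-2}$.
\end{proof}

\section{Axes that are far apart}

\begin{theore}
For each $r\ge3$ there are a constant $C$ and nongeometric fully irreducibles $\vphi_N\in\out$, with $\lambda(\vphi_N)\to\infty$, such that $\dist(\A_{\vphi_N},\A_{\vphi_N^{-1}})\ge\frac13\log\lambda(\vphi_N)-C$.
\end{theore}

\begin{proof}
For $r\ge4$, use the examples of \S\ref{s:lone} and Proposition~\ref{p:estimate}. For $r=3$, use those of \S\ref{s:three}. Let $\G\in\A_\vphi$. Since $\A_{\vphi^{-1}}$ is $\vphi$-invariant, we may assume that $\G$ is as in Proposition~\ref{p:narrow}. By Proposition~\ref{p:defect} and Lemma~\ref{l:inverse},
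\[
\dist(\G,\A_{\vphi^{-1}})\ \ge\ \delta_{\vphi^{-1}}(\G,b)\ \ge\ \log\frac{\lambda^2-1}{\lambda\mu^2}-O(1).
\]
Since $\mu^3\asymp N\asymp\lambda$, the right side is $\frac13\log\lambda-O(1)$.
\end{proof}

\stepcounter{theore}

\begin{theore}
For each $r\ge3$ and each $D$, some nongeometric fully irreducible element of $\out$ has two periodic fold lines at Hausdorff distance greater than $D$.
\end{theore}

\begin{proof}
For $N\ge3$ define $\chi(x_i)=x_{i+1}$ for $i<r$, and $\chi(x_r)=x_1x_r^N$. The characteristic polynomial is $t^r-Nt^{r-1}-1$. By Rouch\'e's theorem and Lemma~\ref{l:pisot}, $\chi$ is fully irreducible and nongeometric. Being positive, it is a train track map on the rose $R$ with $\ell_R(x_i)=\lambda^{i-1}$, where $\lambda\ge N$. Let $\gamma$ be a corresponding periodic fold line. Apply \eqref{e:sandwich} to $x_2$. It shows that every point of $\gamma$, rescaled to volume one, has a loop of length at most $\lambda^{2-r}$.

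Now take the basis $y_i=x_ix_{i-1}\cdots x_1x_r$ for $i<r$, and $y_r=x_r$. Then
\[
\chi(y_i)=y_{i+1}y_r^{N-1}\quad(i\le r-2),\qquad\chi(y_{r-1})=y_ry_{r-1}y_r^{N-1},\qquad\chi(y_r)=y_1y_r^{N-1}.
\]
So $\chi$ is also a train track map on the rose $Y$ of this basis. Its edge lengths are the numbers $\ell_R(y_i)$, which lie in $[\lambda^{r-1},r\lambda^{r-1}]$. In volume one, $Y$ thus has no loop shorter than $r^{-2}$. Hence $\dist(Y,\gamma)\ge(r-2)\log N-2\log r$, and $Y$ lies on a periodic fold line of $\chi$.
\end{proof}

\section{Random outer automorphisms}

We first show that the defect of the inverse is determined, up to a small error, by a long piece of a forward axis.

\begin{prop}\label{p:continuity}
Let $\vphi$ and $\psi_1,\psi_2,\dots$ be nongeometric fully irreducibles, with periodic fold lines $\gamma$ and $\gamma_1,\gamma_2,\dots$. Suppose that $\gamma_i(t)\to\gamma(t)$ for every $t$. Then for every $w\ne1$,
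\[
\delta_{\psi_i^{-1}}(\gamma_i(0),w)\to\delta_{\vphi^{-1}}(\gamma(0),w).
\]
\end{prop}

\begin{proof}
By \eqref{e:formula}, it suffices to show that $T_-(\psi_i)\to T_-(\vphi)$ and $\eta_-(\psi_i)\to\eta_-(\vphi)$ projectively. We first prove the corresponding statements for $\eta_+$ and $T_+$. By compactness, we may pass to subsequences freely. Put $\lambda=\lambda(\vphi)$.

Scale $\eta_i=\eta_+(\psi_i)$ so that $\la\gamma_i(0),\eta_i\ra=1$, and suppose that $\eta_i\to\eta\ne0$. The function $t\mapsto e^{-t}\la\gamma_i(t),\eta_i\ra$ is nonincreasing and periodic, so it is constant. In the limit, $\la\gamma(t),\eta\ra=e^t$ for all $t$. In particular $\la\gamma(0)\vphi^{-n},\eta\ra\to0$. There are scalars $c_n$ with $c_n\gamma(0)\vphi^{-n}\to T_-(\vphi)$. They are bounded, since the graphs $\gamma(0)\vphi^{-n}$ all have the same systole. Hence $\la T_-(\vphi),\eta\ra=0$, and $[\eta]=[\eta_+(\vphi)]$ by \eqref{e:KL}.

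Next scale $T_i=T_+(\psi_i)$ so that $T_i\to T\neq0$. The defect $\delta_{\psi_i}$ is nonpositive on $\gamma_i$. By \eqref{e:formula}, this means that $\ell_{T_i}\le e^{-t}\la T_i,\eta_i\ra\,\ell_{\gamma_i(t)}$. Let $i\to\infty$, take $t=n\log\lambda$, and pair with $\eta_-(\vphi)$. We obtain
\[
\la T,\eta_-(\vphi)\ra\le\lambda^{-n}\la T,\eta\ra\,\la\gamma(0),\vphi^n\eta_-(\vphi)\ra ,
\]
and the right side tends to $0$. So $[T]=[T_+(\vphi)]$ by \eqref{e:KL}.

Finally, $\la T_-(\psi_i),\eta_+(\psi_i)\ra=0$ and $\la T_+(\psi_i),\eta_-(\psi_i)\ra=0$. Passing to limits and using \eqref{e:KL} once more, we see that every projective limit of $T_-(\psi_i)$ is $T_-(\vphi)$, and every projective limit of $\eta_-(\psi_i)$ is $\eta_-(\vphi)$.
\end{proof}

The probabilistic input is the following.

\begin{prop}[\cite{KMPT}]\label{p:KMPT}
Let $(w_n)$ be as in Theorem~\ref{T:B}, and let $\vphi$ be a fully irreducible with lone axis $\gamma$. Fix $L,\veps>0$. With probability tending to $1$, the element $w_n$ is an ageometric fully irreducible, and some conjugate of it has a periodic fold line $\gamma'$ with $\ds(\gamma'(t),\gamma(t))\le\veps$ for all $|t|\le L$.
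\end{prop}

\begin{proof}
We indicate how this is assembled from \cite{KMPT}. That $w_n$ is an ageometric fully irreducible is part of Theorem~A there. Proposition~2.2 there, which builds on \cite{DH18,MS19}, gives oriented matches of any prescribed length between the axes of $w_n$ and $\vphi$ in the free factor graph. Let $\gamma'$ be the corresponding translate of a simple periodic fold line of $w_n$.

A lone axis is a greedy fold line \cite[Remark 5.4]{KMPT}. So, as in the proof of Theorem~A there, \cite[Corollary 7.9]{KMPT} shows that $\gamma'$ and $\gamma$ fellow travel within distance $\rho$ for any prescribed length, where $\rho$ depends only on $\vphi$. By \cite[Lemma 5.9]{KMPT}, once this length is large enough, the two lines fellow travel within distance $\veps$ for length $2L+\log\lambda(\vphi)$. After translating by a power of $\vphi$ and shifting the parameter of $\gamma'$, that interval contains $[-L,L]$.
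\end{proof}

\setcounter{theore}{1}

\begin{theore}
Let $r\ge3$, and let $(w_n)$ be the random walk on $\out$ determined by a finitely supported probability distribution whose support generates $\out$ as a semigroup. For every $D$, with probability tending to $1$, the element $w_n$ is a nongeometric fully irreducible with $\dH(\A_{w_n},\A_{w_n^{-1}})>D$.
\end{theore}

\begin{proof}
Take $\vphi=\vphi_N$ from \S\ref{s:lone}, with lone axis $\gamma$ and $\gamma(0)=R$. Since $r\ge3$, the first inequality of Proposition~\ref{p:estimate} allows us to fix $N$ with $\delta_{\vphi^{-1}}(R,x_1)>D$.

By Proposition~\ref{p:continuity}, there are $L,\veps>0$ with the following property. If a nongeometric fully irreducible $\psi$ has a periodic fold line $\gamma'$ with $\ds(\gamma'(t),\gamma(t))\le\veps$ for $|t|\le L$, then $\delta_{\psi^{-1}}(\gamma'(0),x_1)>D$. In that case, Proposition~\ref{p:defect} shows that the point $\gamma'(0)\in\A_\psi$ is at distance greater than $D$ from $\A_{\psi^{-1}}$.

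By Proposition~\ref{p:KMPT}, with probability tending to $1$ some conjugate of $w_n$ is such a $\psi$. The Hausdorff distance between the two bundles is a conjugacy invariant, and the theorem follows.
\end{proof}

\end{document}
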